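\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\wcol}{wcol}
\newcommand{\DD}{\mathcal D}
\newcommand{\FF}{\mathcal F}

\title{Optimal Product Structure for Bounded-Degree\\ Minor-Free Graphs and Their Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dujmovi\'c, Hickingbotham, Morin and Wood proved that every graph of bounded maximum degree that excludes a fixed minor is contained in $H\boxtimes P\boxtimes K_c$, where $H$ has treewidth at most $3$, $P$ is a path and $c$ is bounded. We prove that $H$ can also be taken planar, and that the same conclusion holds for every fixed power of such a graph. Even for powers of bounded-degree planar graphs, the best previous bound on the treewidth of $H$ that was independent of the exponent was $15\,288\,899$. We also prove the conjecture of those authors that treewidth $2$ does not suffice, even for subcubic planar graphs.
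\end{abstract}

\section{Introduction}

A graph is \emph{contained} in another if it is isomorphic to a subgraph of it. The strong product is denoted by $\boxtimes$. The \emph{power} $G^r$ has vertex set $V(G)$, and two distinct vertices are adjacent in it if their distance in $G$ is at most $r$. A product structure theorem says that every graph in some class is contained in $H\boxtimes P\boxtimes K_c$, where $P$ is a path and both $c$ and the treewidth $\tw(H)$ are bounded. The primary goal is to minimise $\tw(H)$.

\subsection*{Previous results}

\emph{Minor-free graphs of bounded degree.} Dujmovi\'c, Esperet, Morin, Walczak and Wood~\cite{DEMWW} proved a product structure theorem for $X$-minor-free graphs of maximum degree $\Delta$, with $\tw(H)$ depending on $X$ and $\Delta$. Dujmovi\'c, Hickingbotham, Morin and Wood~\cite[Theorem~4]{DHMW} recently obtained $\tw(H)\le 3$. Their theorem does not give a planar $H$. A planar $H$ of treewidth $3$ was known for planar graphs~\cite{DJMMUW}, and for graphs drawn in a fixed surface with at most one crossing per edge~\cite{DHHW}.

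\emph{Powers.} Combining~\cite{DHMW} with a theorem of Dujmovi\'c, Morin and Wood~\cite{DMW23} gives $\tw(H)\le\binom{r+3}{3}-1$ for $r$-th powers of bounded-degree minor-free graphs. Distel, Hickingbotham, Seweryn and Wood~\cite{DHSW} obtained bounds independent of $r$: namely $15\,288\,899$ for powers of bounded-degree planar graphs, and $963\,922\,179$ for bounded Euler genus. We know of no earlier bound independent of $r$ for a general excluded minor.

\emph{Lower bounds.} Treewidth $3$ is necessary for planar graphs of unbounded degree~\cite{DJMMUW}. For bounded degree, Dujmovi\'c, Joret, Micek, Morin and Wood~\cite{DJMMW} showed that treewidth $1$ does not suffice. It was conjectured in~\cite{DHMW} that treewidth $2$ does not suffice for subcubic planar graphs. This was not known for any fixed excluded minor and degree bound.

\subsection*{New results}

\begin{thm}\label{upper}
For every graph $X$ and all integers $\Delta,r\ge1$ there is an integer $c$ with the following property. For every $X$-minor-free graph $G$ of maximum degree at most $\Delta$, the power $G^r$ is contained in $H\boxtimes P\boxtimes K_c$ for some planar graph $H$ of treewidth at most $3$ and some path $P$.
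\end{thm}

\begin{thm}\label{lower}
For every integer $c\ge1$ there is a planar graph of maximum degree $3$ that is not contained in $H\boxtimes P\boxtimes K_c$ for any graph $H$ of treewidth at most $2$ and any path $P$.
\end{thm}

Theorem~\ref{upper} strengthens the main theorem of~\cite{DHMW} already when $r=1$, and its proof does not use that theorem. Theorem~\ref{lower} is the conjecture of~\cite{DHMW}. It shows that the number $3$ in Theorem~\ref{upper} is best possible for every non-planar $X$, every $\Delta\ge3$ and every $r\ge1$.

We note two consequences. A graph is \emph{$(g,k)$-planar} if it can be drawn in a surface of Euler genus $g$ with at most $k$ crossings per edge and no three edges crossing at one point.

\begin{cor}
Every $(g,k)$-planar graph of maximum degree at most $\Delta$ is contained in $H\boxtimes P\boxtimes K_c$, where $H$ is planar, $\tw(H)\le3$, and $c$ depends only on $g,k,\Delta$.
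\end{cor}

\begin{proof}
Replacing crossings by vertices gives a graph $G$ of Euler genus at most $g$ and maximum degree at most $\max\{\Delta,4\}$. The original graph is contained in $G^{k+1}$.
\end{proof}

The bounds of~\cite{DHSW} also apply to $(g,k)$-planar graphs of unbounded degree. We do not improve them in that setting.

Given an ordering of $V(G)$, a vertex $u$ is \emph{weakly $q$-reachable} from $v$ if $u$ is the earliest vertex of some $uv$-path of length at most $q$. The \emph{weak colouring number} $\wcol_q(G)$ is the minimum, over all orderings, of the maximum number of vertices weakly $q$-reachable from one vertex. The next corollary improves the bound $O(q^4)$ of~\cite{DHMW}.

\begin{cor}
Every $X$-minor-free graph $G$ of maximum degree at most $\Delta$ satisfies $\wcol_q(G)=O_{X,\Delta}(q^3\log q)$ for $q\ge2$.
\end{cor}

\begin{proof}
Ordering vertices by their first coordinate gives $\wcol_q(H\boxtimes P\boxtimes K_c)\le c(2q+1)\wcol_q(H)$. Joret and Micek~\cite{JM} proved that $\wcol_q(H)=O(q^2\log q)$ for planar graphs $H$ of treewidth at most~$3$.
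\end{proof}

Sections~\ref{sec:spine} and~\ref{sec:upper} prove Theorem~\ref{upper}. Section~\ref{sec:lower} proves Theorem~\ref{lower} and is independent of them.

\section{Preliminaries}

Graphs are finite and simple. For $Y\subseteq V(G)$, let $N(Y)$ be the set of vertices outside $Y$ with a neighbour in $Y$. Let $N^r[Y]$ be the set of vertices at distance at most $r$ from $Y$, and write $N[Y]=N^1[Y]$. A vertex set is \emph{connected} if it is non-empty and induces a connected subgraph. We often identify paths and components with their vertex sets.

A \emph{morphism} $\pi\colon G\to H$ is a map on vertices that sends adjacent vertices to equal or adjacent vertices. A \emph{layering} is a map $\lambda\colon V(G)\to\mathbb Z$ whose values on adjacent vertices differ by at most $1$. Such a pair $(\pi,\lambda)$ is an \emph{$H$-layout}. Its \emph{width} is the largest size of a fibre of $v\mapsto(\pi(v),\lambda(v))$. Thus $G$ is contained in $H\boxtimes P\boxtimes K_c$ for some path $P$ if and only if $G$ has an $H$-layout of width at most $c$. The layout \emph{isolates} a set $S$ if $S$ is a fibre of $\pi$ and $\lambda$ is constant on $S$.

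A \emph{double fan} consists of an edge $ab$ and a possibly empty path $q_0q_1\cdots$, with every $q_j$ adjacent to both $a$ and $b$. Let $\DD$ be the smallest class that contains the double fans and is closed under gluing two disjoint graphs along one vertex or along one edge. Double fans are planar and have treewidth at most $3$, and gluing preserves both properties. We prove Theorem~\ref{upper} with $H\in\DD$.

In a tree-decomposition $(B_t:t\in V(T))$, the \emph{adhesion sets} are the sets $B_t\cap B_{t'}$ with $tt'\in E(T)$. The \emph{torso} at $t$ is obtained from $G[B_t]$ by making every adhesion set $B_t\cap B_{t'}$ a clique. The following facts are standard.

\begin{lem}\label{td}
Let $(B_t:t\in V(T))$ be a tree-decomposition of $G$.
\begin{enumerate}
\item[(a)] If a family of connected sets has no $p+1$ pairwise disjoint members, then some union of at most $p$ bags meets every member.
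\item[(b)] Every $Y_0\subseteq V(T)$ is contained in a set $Y\subseteq V(T)$ with $|Y|\le2|Y_0|$ such that, for each component $D$ of $G-\bigcup_{t\in Y}B_t$, the set $N(D)$ is covered by at most two adhesion sets $B_t\cap B_{t'}$ with $t\in Y$.
\end{enumerate}
\end{lem}

\begin{proof}
The bags meeting a connected set form a subtree of $T$. For a family of subtrees of a tree, the maximum number of disjoint members equals the minimum number of nodes meeting all members. This gives (a). For (b), root $T$ and close $Y_0$ under lowest common ancestors. Each component of $T-Y$ then has at most two edges to $Y$, and the bags meeting $D$ lie in one such component.
\end{proof}

Euler genus is minor-monotone, is additive over components, and increases by at most $2$ when an edge is added. A graph of Euler genus at most $g$ has no $K_{3,2g+3}$ minor; see~\cite{MT}. The next construction comes from~\cite{Epp,DMW17}. We include the proof because we need it for arbitrary spanning trees. A \emph{root path} in a rooted tree is the path from a vertex to the root.

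\begin{lem}\label{cotree}
Let $F$ be a rooted spanning tree of a graph $G$ of Euler genus at most $g$. Then $G$ has a tree-decomposition in which each bag is a union of at most $2g+3$ root paths of $F$.
\end{lem}

\begin{proof}
We may assume $|V(G)|\ge3$. Take a cellular embedding of Euler genus at most $g$ and triangulate its faces, allowing loops and parallel edges. Since $F$ does not separate the surface, the dual graph has a spanning tree $T$ that crosses no edge of $F$. By Euler's formula, at most $g$ edges are neither in $F$ nor crossed by $T$. For a face $t$, let $B_t$ be the union of the root paths of the corners of $t$ and of the ends of these edges. Every edge lies in a bag.

Suppose $v$ is not in every bag, and let $F_v$ be the subtree of $F$ rooted at $v$. Then $v\in B_t$ exactly when $t$ has a corner in $F_v$. The boundary of a thin disc around $F_v$ visits exactly these faces. It crosses the edge from $v$ to its parent once, and every other edge that it crosses is crossed by $T$. So these faces induce a connected subgraph of $T$.
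\end{proof}

A graph is \emph{$k$-almost-embeddable} if, after deleting at most $k$ \emph{apex vertices}, it is the union of a graph $\Gamma_0$ embedded in a surface of Euler genus at most $k$ and at most $k$ pairwise disjoint graphs, called \emph{vortices}, as follows. The vortices have pairwise disjoint closed discs in the surface. The disc of a vortex meets $\Gamma_0$ exactly in the vertices $x_1,\dots,x_n$ that the vortex shares with $\Gamma_0$, and these lie in this order on its boundary. The vortex has a path-decomposition $(P_1,\dots,P_n)$ of width at most $k$ with $x_j\in P_j$ for each $j$.

\begin{thm}[Robertson and Seymour~\cite{RS}]\label{gmst}
For every graph $X$ there is $k\ge1$ such that every $X$-minor-free graph has a tree-decomposition whose torsos are $k$-almost-embeddable and whose adhesion sets have size at most $k$.
\end{thm}

The adhesion bound follows from the rest of the statement, after increasing $k$, because almost-embeddable graphs have bounded clique number~\cite[Lemma~21]{DMW17}.

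\section{Graphs with a spine}\label{sec:spine}

A \emph{$g$-spine} of a graph $G$ is a path $\Omega$ in $G$ together with a set of edges outside $E(\Omega)$, called \emph{chords}, satisfying the following conditions.
\begin{enumerate}
\item[(S1)] Each chord has both ends on $\Omega$. Its \emph{span} is the subpath of $\Omega$ between its ends. Each edge of $\Omega$ lies in at most $g$ spans.
\item[(S2)] Let $G_0$ be $G$ with the chords deleted. Let $G_0^+$ be $G_0$ with a new vertex $\omega$ adjacent to every vertex of $\Omega$. Then $G_0^+$ has Euler genus at most $g$.
\end{enumerate}

\begin{prop}\label{spine}
For all $g,\Delta,r,s\ge1$ there is $c$ such that the following holds. Let $G$ be a connected graph of maximum degree at most $\Delta$ with a $g$-spine $\Omega$, and let $S\subseteq V(\Omega)$ with $1\le|S|\le s$. Then, for some $H\in\DD$, the graph $G^r$ has an $H$-layout of width at most $c$ that isolates $S$.
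\end{prop}

The construction is recursive. At each stage we have a connected set $C$ whose vertices near the boundary are already mapped to two adjacent vertices $a,b$ of $H$. We sweep through $C$ with a sequence of separators, which become the path $q_0q_1\cdots$ of a double fan. Each remaining piece sees only one of $a,b$ and only one $q_j$, so the recursion can continue. We build a new tree-decomposition for each piece. This prevents the separators from growing with the depth of the recursion.

Fix the data of the proposition. In this section, $O(1)$ denotes a bound depending only on $g,\Delta,r,s$. Distance, adjacency and connectivity refer to $G$ unless stated otherwise. Put
\[
d(v)=\dist(v,\Omega),\qquad \nu=(\Delta+1)^r,\qquad w=\max\{s,(2g+3)(4g+1)\}.
\]
Every ball of radius $r$ has at most $\nu$ vertices.

A \emph{domain} is a connected set $C\ne V(G)$ such that every component of $G-C$ meets $\Omega$. Its \emph{interior} is $C^\circ=\{v:N^r[v]\subseteq C\}$, and its \emph{collar} is $\partial C=C\setminus C^\circ$.

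\begin{lem}\label{legs}
For every domain $C$ there are a family of subsets of $C$, called \emph{legs}, and a tree-decomposition of $G[C]$ such that:
\begin{enumerate}
\item[(a)] each bag is a union of at most $w$ legs;
\item[(b)] each leg is connected in $G_0$, and meets $\Omega$ or has a neighbour outside $C$;
\item[(c)] each leg has at most one vertex on $\Omega$, at most $r$ vertices in $\partial C$, and at most $r+1$ vertices with any given value of $d$.
\end{enumerate}
\end{lem}

\begin{proof}
Give each vertex of $\Omega$ the parent $\omega$. For $v\notin\Omega$, choose as its parent a neighbour that
\begin{itemize}
\item has a smaller value of $d$, if $v\in C^\circ$;
\item is closer to $V(G)\setminus C$, if $v\in\partial C$;
\item lies outside $C$ and is closer to $\Omega\setminus C$ in $G-C$, if $v\notin C$.
\end{itemize}
No parent edge is a chord. Following parents from any vertex, we pass through $C^\circ$, then $\partial C$, then $V(G)\setminus C$, where any stage may be empty. We reach $\omega$ immediately after first meeting $\Omega$. So the parent edges form a spanning tree of $G_0^+$ rooted at $\omega$.

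Let $F(v)$ be the root path of $v$ with $\omega$ deleted. It has exactly one vertex on $\Omega$. The legs are the sets $F(v)\cap C$ with $v\in C$. They satisfy (b) and (c).

By Lemma~\ref{cotree}, $G_0$ has a tree-decomposition whose bags are unions of at most $2g+3$ paths $F(v)$. For each chord, add its ends to all the original bags that meet its span. These bags form a subtree that includes all original bags containing either end. We therefore obtain a tree-decomposition of $G$. A vertex of $\Omega$ lies in at most $2g$ spans, so each bag gains at most $4g(2g+3)$ vertices $v$. Each of them has $F(v)=\{v\}$. Intersecting all bags with $C$ gives (a).
\end{proof}

From now on, the bags and legs of a domain are those given by Lemma~\ref{legs}. A \emph{patch} is a domain $C$ with the following additional data.
\begin{enumerate}
\item[(P1)] There are at most $2w+1$ pairwise disjoint subsets of $V(G)\setminus C$, called \emph{anchors}, whose union contains $N(C)$. Each anchor is connected in $G_0$ and has at most $2w$ vertices on $\Omega$.
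\item[(P2)] A map $\chi$ gives each anchor and each vertex of $\partial C$ one of two colours $a,b$.
\item[(P3)] There is a set $M\subseteq\partial C$ with $|M|\le2wr\nu$ such that every $v\in\partial C\setminus M$ has a \emph{witness}. This is a path of length at most $r$ from $v$ to an anchor of colour $\chi(v)$, with all vertices except the last in $C$.
\end{enumerate}
Note that all vertices of a witness except the last lie in $\partial C$.

The next lemma constructs the sweep. Its use of minimal hitting sets follows Illingworth, Scott and Wood~\cite{ISW}.

\begin{lem}\label{sweep}
Every patch $C$ can be partitioned into sets $W_0,D_0,\dots,W_\ell,D_\ell$, where the $D_i$ may be empty, so that the following hold with $W_{-1}=\varnothing$.
\begin{enumerate}
\item[(a)] $M\subseteq W_0$, and each $W_i$ is non-empty and is covered by $O(1)$ bags.
\item[(b)] The map $\phi$ that equals $i$ on $W_i\cup D_i$ is a layering of $G[C]$.
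\item[(c)] $N(D_i)\cap C\subseteq W_{i-1}\cup W_i$.
\item[(d)] Each component of $G[D_i]$ is adjacent to at most one anchor.
\end{enumerate}
\end{lem}

\begin{proof}
Call a connected subset of $C$ \emph{bridging} if it is adjacent to at least two anchors.

\emph{The first separator.} Let $\FF$ be the family of subsets of $C$ that are connected in $G_0$, meet $\Omega$, and are adjacent in $G_0$ to at least two anchors. If $2g+3$ disjoint members were adjacent in $G_0$ to the same two anchors, then together with these anchors and $\{\omega\}$ they would give a $K_{3,2g+3}$ minor in $G_0^+$. So, by Lemma~\ref{td}(a), some union $U$ of $O(1)$ bags meets every member of $\FF$.

By (P1) and Lemma~\ref{legs}(c), the set $U\cup N(C)$ has $O(1)$ vertices on $\Omega$. Hence the vertices of $\Omega$ in $C\setminus U$ form $O(1)$ maximal subpaths, which we call \emph{segments}. By (S1), for each segment at most $2g$ chords have exactly one end in it. Let $W_0$ consist of $U$, $M$, the ends in $C$ of all these chords, and an arbitrary vertex of $C$. Then $W_0$ is covered by $O(1)$ bags, and $G_0[W_0]$ has $\mu=O(1)$ components.

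A chord with an end in $C\setminus W_0$ has both ends in one segment. So each component of $G[C\setminus W_0]$ lies in one component of $G_0[C\setminus U]$, and all its edges to anchors belong to $G_0$. By the choice of $U$, every bridging component of $G[C\setminus W_0]$ avoids $\Omega$. Let $R_0$ be the union of the bridging components, and $D_0$ the union of the others. All edges with an end in $R_0$ belong to $G_0$.

\emph{The later separators.} Suppose the sets up to $W_i,D_i$ have been chosen, and the set $R_i$ of remaining vertices of $C$ is contained in $R_0$. Put $L_i=W_0\cup(R_0\setminus R_i)$, so that $W_i\subseteq L_i$. We maintain three conditions, which hold for $i=0$:
\begin{enumerate}
\item[(I1)] $N(R_i)\cap C\subseteq W_i$;
\item[(I2)] every component of $G[R_i]$ is bridging;
\item[(I3)] $G_0[L_i]$ has at most $\mu$ components.
\end{enumerate}
Stop if $R_i=\varnothing$. Otherwise let $\FF_i$ be the family of bridging subsets of $R_i$ that are adjacent to $L_i$. Since $C$ is connected, every component of $G[R_i]$ belongs to $\FF_i$.

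As $G_0$ has no $K_{3,2g+3}$ minor, no $2g+3$ disjoint members of $\FF_i$ are adjacent to the same two anchors and the same component of $G_0[L_i]$. So some union of at most $(2g+2)\binom{2w+1}{2}\mu$ bags meets every member of $\FF_i$. This bound does not depend on $i$. Let $W_{i+1}$ be an inclusion-minimal subset of that union meeting every member. Then $\varnothing\ne W_{i+1}\subseteq R_i$.

Let $R_{i+1}$ be the union of the bridging components of $G[R_i\setminus W_{i+1}]$, and $D_{i+1}$ the union of the others. Then (c), (d) and (I2) hold for $i+1$. No component of $G[R_{i+1}]$ is adjacent to $L_i$, since it would be a member of $\FF_i$ missing $W_{i+1}$. This gives (I1).

For (I3), we show that every vertex of $L_{i+1}=L_i\cup W_{i+1}\cup D_{i+1}$ is joined to $L_i$ in $G_0[L_{i+1}]$. Let $v\in W_{i+1}$. By minimality, some member of $\FF_i$ meets $W_{i+1}$ only in $v$. Take a path in that member from $v$ to a neighbour of $L_i$. Its vertices other than $v$, if any, lie in a component of $G[R_i\setminus W_{i+1}]$ adjacent to $L_i$, and hence in $D_{i+1}$. So $v$ is joined to $L_i$. Each component of $G[D_{i+1}]$ is adjacent to $W_i\cup W_{i+1}$ because $C$ is connected. This proves (I3).

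The process terminates because $R_{i+1}\subsetneq R_i$. Finally, (b) follows from (I1), since $R_i=\{v\in C:\phi(v)>i\}$.
\end{proof}

\begin{lem}\label{extend}
For every patch $C$ with colours $a,b$, there are a graph $H\in\DD$ with an edge $ab$ and a map $\pi\colon C\to V(H)$ such that:
\begin{enumerate}
\item[(a)] $\pi=\chi$ on $\partial C$, and $\pi(C^\circ)\cap\{a,b\}=\varnothing$;
\item[(b)] if $u\in C^\circ$ and $\dist(u,v)\le r$, then $\pi(u)$ and $\pi(v)$ are equal or adjacent;
\item[(c)] each fibre of $\pi$ in $C^\circ$ has $O(1)$ vertices with any given value of $d$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $|C|$. Apply Lemma~\ref{sweep}. For each $i$, the set $E_i=(W_{i-1}\cup W_i)\cap\partial C$ has size $O(1)$ by Lemma~\ref{legs}(c). By Lemma~\ref{td}(b), there is a union $U_i$ of $O(1)$ bags such that
\begin{equation}\label{cover}
U_i\supseteq W_{i-1}\cup W_i\cup(N^r[E_i]\cap C),
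\end{equation}
and the neighbours in $C$ of each component of $G[C\setminus U_i]$ are covered by at most two of these bags.

Call the components of the graphs $G[D_i\setminus U_i]$ the \emph{pieces}. They are pairwise disjoint proper subsets of $C$. Start with the double fan on $ab$ and $q_0,\dots,q_{\lfloor\ell/r\rfloor}$. Set $\pi=\chi$ on $\partial C$. For each $v\in C^\circ$ that is not in the interior of a piece, set
\[
\pi(v)=q_{\lfloor\phi(v)/r\rfloor}.
\]

We now make each piece into a patch. Fix a piece $K\subseteq D_i$ and put $j=\lfloor i/r\rfloor$. By Lemma~\ref{sweep}(c) and~\eqref{cover}, $K$ is a component of $G[C\setminus U_i]$. So $N(K)\cap C\subseteq U'$ for some union $U'\subseteq U_i$ of at most $2w$ legs. Let $D$ be the component of $G[D_i]$ containing $K$. By Lemma~\ref{sweep}(d), there is an anchor $A$ with $N(D)\setminus C\subseteq A$.

\emph{$K$ is a domain.} Every vertex outside $C$ is joined to $\Omega$ in $G-K$, because $C$ is a domain. By Lemma~\ref{legs}(b), so is every vertex of $U_i$. So is every component of $G[C\setminus U_i]$ other than $K$, since it has a neighbour in $U_i$.

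\emph{Condition (P1).} As anchors for $K$, take $A$ and the components of $G_0[U']$. They are pairwise disjoint, avoid $K$, and cover $N(K)$. By Lemma~\ref{legs}, $G_0[U']$ has at most $2w$ components and at most $2w$ vertices on $\Omega$.

\emph{Condition (P2).} Give $A$ the colour $\chi(A)$ and the other anchors the colour $q_j$. Colour $\partial K$ by $\pi$. We must check that only these two colours occur. The vertices of $\partial K\cap C^\circ$ have colour $q_j$. The other vertices of $\partial K$ are exactly those of $K\cap\partial C$.

Let $v\in K\cap\partial C$. Since $M\subseteq W_0$, the vertex $v$ has a witness for $C$. Suppose this witness leaves $D$ before its last vertex. Its first vertex outside $D$ then lies in $E_i$, so $v\in U_i$ by~\eqref{cover}, a contradiction. Hence the witness ends in $A$, and $\chi(v)=\chi(A)$.

\emph{Condition (P3).} Let $M'=\partial K\cap N^r[U'\cap\partial C]$. By Lemma~\ref{legs}(c), $|M'|\le2wr\nu$. Let $v\in\partial K\setminus M'$.

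If $v\in\partial C$, consider its witness for $C$, which ends in $A$. If it left $K$ before its last vertex, it would meet $U'\cap\partial C$, and $v$ would be in $M'$. So it is also a witness for $K$.

If $v\in C^\circ$, take a shortest path from $v$ to $V(G)\setminus K$. It has length at most $r$, so it stays in $C$ and ends in $U'$. It is therefore a witness for $K$. This last argument applies to every vertex of $\partial K\cap C^\circ$, so we also have
\begin{equation}\label{near}
\partial K\cap C^\circ\subseteq N^r[U_i].
\end{equation}

Thus $K$ is a patch with colours $\chi(A)$ and $q_j$. Apply induction to it, glue the resulting graph to the double fan along the edge $\chi(A)q_j$, and use the resulting map on $K^\circ$. Doing this for every piece defines $H\in\DD$ and $\pi$, and (a) holds.

For (b), if $u$ or $v$ lies in the interior of a piece, then both lie in that piece and induction applies. Otherwise $\pi(u)=q_j$ for some $j$. If $v\in\partial C$, then $\pi(v)\in\{a,b\}$ is adjacent to $q_j$. If $v\in C^\circ$, note that a shortest $uv$-path lies in $C$. So $|\phi(u)-\phi(v)|\le r$, and $\pi(v)=q_{j'}$ with $|j-j'|\le1$.

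For (c), the fibres inside interiors of pieces are unchanged from the induction. By~\eqref{cover} and~\eqref{near},
\[
\pi^{-1}(q_j)\subseteq\bigcup_{i:\lfloor i/r\rfloor=j}N^r[U_i].
\]
The right side lies within distance $r$ of $O(1)$ legs. By Lemma~\ref{legs}(c), at most $(2r+1)(r+1)\nu$ vertices with a given value of $d$ lie within distance $r$ of one leg. The resulting bound does not involve the bound from the induction, so (c) holds uniformly.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{spine}]
Each component $C$ of $G-S$ is a domain, since $G$ is connected and $S\subseteq V(\Omega)$. Make it a patch by taking the singletons of $S$ as anchors, giving everything the colour $a$, and setting $M=\varnothing$. Shortest paths to $V(G)\setminus C$ are witnesses.

Apply Lemma~\ref{extend} to each component, and glue the resulting graphs along a common edge $ab$. Attach a new leaf $z$ to $a$ and set $\pi(v)=z$ for $v\in S$. The resulting graph $H$ is in $\DD$. An edge of $G^r$ with no end in any $C^\circ$ is mapped into $\{a,z\}$, and all other edges are handled by Lemma~\ref{extend}(b). So $\pi\colon G^r\to H$ is a morphism.

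The map $\lambda=\lfloor d/r\rfloor$ is a layering of $G^r$ and is zero on $S$. The fibres of $a$ and $z$ lie in $N^r[S]$, which has size $O(1)$. By Lemma~\ref{extend}(c), the layout $(\pi,\lambda)$ has width $O(1)$, and it isolates $S$.
\end{proof}

\section{Proof of Theorem~\ref{upper}}\label{sec:upper}

We reduce to Proposition~\ref{spine}. The induction is modelled on the tree-partition argument in~\cite{DO}. Absorbing the neighbours of apex vertices into vortices is an idea from~\cite{DEMWW,DHMW}.

We may assume that $G$ is connected: layouts of different components can use disjoint sets of layers, and their target graphs can be glued along vertices. Take $k$ and $(B_t:t\in V(T))$ from Theorem~\ref{gmst}, and put $s=2k(\Delta+1)^r$. In this section, $O(1)$ denotes a bound depending only on $k,\Delta,r$. We prove the following statement by induction on $|D|$, for a constant $c=O(1)$ specified below.

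\begin{quote}
Let $D\subseteq V(G)$ be connected. Let $S\subseteq D$ satisfy $1\le|S|\le s$ and contain every vertex of $D$ within distance $r$ of $V(G)\setminus D$. Then, for some $H\in\DD$, the graph $G^r[D]$ has an $H$-layout of width at most $c$ that isolates $S$.
\end{quote}
The theorem is the case where $D=V(G)$ and $S$ is a single vertex.

\subsection*{The graph $G^*$}

Apply Lemma~\ref{td}(b) to the tree-decomposition restricted to $D$, starting with bags that cover $N[S]\cap D$. This gives a set $Y\subseteq V(T)$ with $|Y|\le2s(\Delta+1)$. Put $Z=D\cap\bigcup_{t\in Y}B_t$, and let $D_1,\dots,D_m$ be the components of $G[D\setminus Z]$, where possibly $m=0$. Since $N[S]\cap D\subseteq Z$, we have
\[
N(D_i)\subseteq Z\setminus S\qquad\text{and}\qquad 1\le|N(D_i)|\le2k.
\]
Choose $u_i\in N(D_i)$, and put $S_i=D_i\cap N^r[N(D_i)]$. Each pair $(D_i,S_i)$ satisfies the hypotheses of the statement, and $|D_i|<|D|$.

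Let $G^*$ be obtained from $G[Z]$ by making $S$ and each $N(D_i)$ a clique. Its maximum degree is at most $\Delta^*=\Delta+2k\Delta+s$. Define $\psi\colon V(G)\to Z$ to be the identity on $Z$, to send $D_i$ to $u_i$, and to send $V(G)\setminus D$ to one vertex of $S$. Then $\psi$ is a surjective morphism $G\to G^*$. In particular, $G^*$ is connected and $\psi$ does not increase distances.

\subsection*{Adding a spine}

We claim that adding the edges of one path to $G^*$ gives a graph $G'$ with an $O(1)$-spine containing $S$.

For each ordered pair of distinct $t,t'\in Y$, select the adhesion set of the first edge of the $tt'$-path in $T$. Let $A$ consist of the vertices of $Z$ that lie in $S$, lie in a selected adhesion set, or are apex vertices of a torso at a node of $Y$. Then $|A|=O(1)$, and the sets $Z_t=(B_t\cap Z)\setminus A$ for $t\in Y$ partition $Z\setminus A$.

Consider an edge $uv$ of $G^*-A$, with $u\in Z_t$ and $v\in Z_{t'}$. There is a $uv$-path in $G[D]$ with no internal vertex in $Z$. It avoids the selected adhesion sets, so $t=t'$. It has no internal vertex in $B_t$, so $uv$ is an edge of the torso at $t$. Thus $G^*-A$ is the disjoint union of the graphs $G^*[Z_t]$, and each of them is a subgraph of a torso with its apex vertices deleted.

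For each $t\in Y$ and each vortex of the torso at $t$, use the notation $x_1,\dots,x_n$ and $P_1,\dots,P_n$ from the definition. Give each vertex $v$ of the vortex an index $j(v)$ with $v\in P_{j(v)}$, taking $j(x_i)=i$. List the vertices of the vortex that lie in $Z_t$ in non-decreasing order of index. Concatenate all these lists, and append the remaining vertices of $N_{G^*}[A]$. Let $\Omega$ be the path through the vertices in this order, and let $G'=G^*\cup\Omega$.

The chords are the edges of $G'$ outside $E(\Omega)$ that either are incident with $A$ or are vortex edges of some $G^*[Z_t]$. All their ends lie on $\Omega$. Suppose the span of a vortex chord $vv'$ contains an edge $uu'$ of $\Omega$. Then $u$ is in the same list as $v$ and $v'$, and $j(u)$ lies between $j(v)$ and $j(v')$. The vortex bags containing $v$ or $v'$ form an interval, so $P_{j(u)}$ contains $v$ or $v'$. Hence each edge of $\Omega$ lies in at most $(k+1+|A|)\Delta^*$ spans. This proves (S1).

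For (S2), restrict the embedded part of the torso at each $t\in Y$ to $Z_t$. For each vortex, place its listed vertices in order on the boundary of its disc. In the disc, draw the path through these vertices and a new \emph{centre} adjacent to all of them. The disjoint union of the resulting graphs has Euler genus at most $k|Y|$. Now add the vertices of $A\cup\{\omega\}$, the $O(1)$ missing edges of $\Omega$, and the $O(1)$ edges from $\omega$ to the centres and to the appended vertices. Contract the centres into $\omega$. The result has Euler genus $O(1)$ and contains the graph required in (S2). This proves the claim.

\subsection*{Gluing}

The graph $G'$ is connected and has maximum degree at most $\Delta^*+2$. By Proposition~\ref{spine}, $(G')^r$ has an $H^*$-layout $(\pi^*,\lambda^*)$ that isolates $S$, with $H^*\in\DD$ and width at most $c^*=O(1)$. The constant $c^*$ does not depend on $c$. Set $c=c^*(1+\Delta s)$.

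By induction, each $G^r[D_i]$ has an $H_i$-layout $(\pi_i,\lambda_i)$ of width at most $c$ that isolates $S_i$, with $H_i\in\DD$. Translate $\lambda_i$ so that its value on $S_i$ is $\lambda^*(u_i)$. Glue $H_i$ to $H^*$ by identifying the vertex $\pi_i(S_i)$ with $\pi^*(u_i)$. This gives $H\in\DD$ and maps $\pi,\lambda$ on $D$.

On $Z^+=Z\cup S_1\cup\dots\cup S_m$, these maps equal $\pi^*\circ\psi$ and $\lambda^*\circ\psi$. Every edge of $G^r[D]$ has both ends in one $D_i$ or both ends in $Z^+$. Since $\psi$ does not increase distances, $(\pi,\lambda)$ is an $H$-layout.

A vertex of $Z$ equals $u_i$ for at most $\Delta$ indices $i$. So the fibres of $(\pi,\lambda)$ over vertices of $H^*$ have size at most $c^*(1+\Delta s)=c$. Every other fibre is a fibre of some $(\pi_i,\lambda_i)$. No $u_i$ lies in $S$, so the layout still isolates $S$. This completes the induction and the proof of Theorem~\ref{upper}.\qed

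\section{Proof of Theorem~\ref{lower}}\label{sec:lower}

A layout over a graph of treewidth $2$ gives a nested family of connected sets, which we call regions. Each region has neighbours in only two fibres of $\pi$. Our graph is built from long grids with binary trees on both sides. The tree on one side forces a subregion whose two neighbouring fibres are both new. Such a subregion cannot touch the old boundary anywhere, so repeating the argument gives a region far from that boundary. The trees on the other side make this impossible.

Binary trees with paths through their levels, and the counting of intact rows and tree paths in them, come from the treewidth-$1$ lower bound in~\cite{DJMMW}.

\subsection*{The construction}

Given $c$, let $\beta=63c$ and choose an integer $s\ge1$ with
\begin{equation}\label{tail}
\sum_{j\ge s}9c(2j+1)2^{-j}<\tfrac12.
\end{equation}
Choose $j_0$ with $2^{j_0}\ge2\beta+1$, and put
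\[
n=3(2s+\beta+3),\qquad p=(2\beta+1)^n,\qquad m=j_0+2p+s.
\]
Choose $j_1\ge1$ with $2^{j_1}>9c(2(j_1+m)+1)$, and put
\[
L=j_1+m,\qquad \ell=6s+6,\qquad k=2+\ell L.
\]
Finally, choose $h$ so large that $h\ge4\beta^22^k$, $h\ge k+s$ and $2^{h-k}\ge2\beta h$.

A \emph{gadget} consists of three parts.
\begin{itemize}
\item The \emph{strip} is a grid with $h$ rows and $2^h$ columns.
\item The \emph{upper tree} is a complete binary tree of height $h$ whose leaves are, in order, the vertices of the top row. The \emph{level} of a vertex is its depth in this tree. Consecutive vertices of each level are joined, forming a \emph{level path}.
\item The $2^k$ \emph{lower trees} are complete binary trees of height $h-k$ whose leaves are, in order, the vertices of the bottom row. Their roots are the \emph{terminals}. Consecutive terminals are joined.
\end{itemize}
A gadget has a plane drawing with the terminals in order on the outer face. Divide the terminals into four consecutive quarters, and draw the gadget in a square with one quarter on each side. Arrange disjoint copies in a $2\beta\times2\beta$ array. For each two adjacent gadgets, join the facing quarters by a non-crossing perfect matching.

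The resulting graph $\Gamma$ is planar and has maximum degree at most $5$. The terminals induce a connected graph on at most $h$ vertices, and every vertex is within distance $3h$ of a terminal. So $\Gamma$ has diameter less than $7h$.

Obtain a connected subcubic planar graph $G$ by splitting each vertex of $\Gamma$ into a path on at most three vertices. We call the vertices of $\Gamma$ \emph{nodes}. We regard each node as a set of at most three vertices of $G$, and each subgraph of $\Gamma$ as the union of its nodes. A connected subgraph of $\Gamma$ is then a connected set in $G$.

Suppose for a contradiction that $G$ has an $H$-layout $(\pi,\lambda)$ of width at most $c$, where $\tw(H)\le2$.

\subsection*{Small sets and ownership}

Call $Z\subseteq V(G)$ \emph{small} if $|\pi(Z)|\le3$. A set of nodes with pairwise distances at most $d$ in $\Gamma$ has pairwise distances at most $3d+2$ in $G$. It therefore meets at most $3(d+1)$ layers, and contains at most $9c(d+1)$ vertices of a small set. In particular, every small set $Z$ satisfies the following.
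\begin{enumerate}
\item[(Z1)] $|Z|\le\beta h$.
\item[(Z2)] For each node $x$ of an upper or lower tree, $Z$ meets at most $9c(2j+1)$ descendants of $x$ at depth at most $j$ below $x$.
\end{enumerate}

A \emph{site} is a terminal or an upper-tree node of level at most $k$. The \emph{block} of a site $x$ is the subgrid of the strip formed by the columns that end in descendants of $x$. It has at least $2^{h-k}\ge2\beta h$ columns. A set $R\subseteq V(G)$ \emph{owns} $x$ if it meets every column of the block of $x$.

For a small set $Z$, a site is \emph{$Z$-good} if its block contains fewer than $h$ vertices of $Z$, and \emph{$Z$-bad} otherwise. By (Z1), among sites with pairwise disjoint blocks, at most $\beta$ are $Z$-bad. Both ownership and goodness pass from a site to any site whose block is contained in its block.

\begin{lem}\label{own}
Let $Z$ be small.
\begin{enumerate}
\item[(a)] Every $Z$-good site is owned by exactly one component of $G-Z$.
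\item[(b)] At most $\beta+1$ components of $G-Z$ own sites of any one gadget.
\item[(c)] If a component $D$ of $G-Z$ owns a site $x$, then $D$ meets a descendant of $x$ at depth $s$ below $x$.
\end{enumerate}
\end{lem}

\begin{proof}
By (Z1), at least half of the columns of any block avoid $Z$. A component that owns the site contains all these columns, so there is at most one such component. The block of a good site has a row avoiding $Z$, and the component containing this row owns the site. This proves (a).

For (b), choose one whole column of the gadget in each owning component. Between any two consecutive chosen columns, each of the $h$ rows meets $Z$. Now apply (Z1).

Suppose (c) fails. At least half of the leaves below $x$ are contained in $D$. The tree path from such a leaf to its ancestor at depth $s$ below $x$ is not contained in $D$, so it meets $Z$. A node at depth $j$ below $x$ is an ancestor of a fraction $2^{-j}$ of the leaves below $x$. By (Z2), we get $\frac12\le\sum_{j\ge s}9c(2j+1)2^{-j}$, contrary to~\eqref{tail}.
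\end{proof}

\subsection*{Regions}

Root a tree-decomposition of $H$ of width at most $2$. Number the vertices of $H$ as $1,2,\dots$ in non-decreasing order of the depth of their topmost bags. Then each component $C$ of $H-\{1,\dots,i\}$ has at most two neighbours. Indeed, let $B_t$ be the topmost bag meeting $C$. A neighbour of $C$ occurs in a bag at or below $t$, and its own topmost bag is no deeper than $t$. So it lies in $B_t\setminus C$, which has at most two elements.

We now regard $\pi$ as integer-valued. A \emph{region} is a component of $G-\{v:\pi(v)\le i\}$ for some $i\ge0$. In particular, $V(G)$ is a region. For a region $R$, let $\tau(R)=\min\pi(R)$. The preceding paragraph gives the following.
\begin{enumerate}
\item[(R1)] The map $\pi$ takes at most two values on $N(R)$, and they are less than $\tau(R)$.
\end{enumerate}
Thus $N(R)$ is small. Since $R$ is a component of $G-N(R)$, Lemma~\ref{own}(c) applies to every region. The set
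\[
Z(R)=N(R)\cup\{v\in R:\pi(v)=\tau(R)\}
\]
is also small. The \emph{children} of $R$ are the components of $G-Z(R)$ that meet $R$. They are regions properly contained in $R$, and they satisfy the following.
\begin{enumerate}
\item[(R2)] Each child of $R$ has a neighbour $v$ with $\pi(v)=\tau(R)$.
\item[(R3)] If $R$ owns a $Z(R)$-good site, then some child of $R$ owns it.
\end{enumerate}
Here (R2) holds because $R$ is connected. For (R3), the owner given by Lemma~\ref{own}(a) contains a whole column of the block, so it meets $R$.

\begin{lem}\label{chain}
Suppose a region $R_0$ owns $p$ sites of one gadget whose blocks are pairwise disjoint. Then there are regions $R_1,\dots,R_n$, with each $R_i$ a child of $R_{i-1}$, such that $R_n$ owns one of these sites.
\end{lem}

\begin{proof}
Suppose a region $R$ owns $(2\beta+1)q$ of the sites, where $q\ge1$. At least $(\beta+1)q$ of those are $Z(R)$-good. By (R3) and Lemma~\ref{own}(b), some child owns at least $q$ of them. Apply this $n$ times, using $p=(2\beta+1)^n$.
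\end{proof}

The next lemma is the main step.

\begin{lem}\label{retreat}
Suppose a region $R$ owns an upper-tree site $x$ of level at most $k-L$. Then some region $R'$ with $N[R']\subseteq R$ owns a descendant of $x$ at depth $L$ below $x$.
\end{lem}

\begin{proof}
\emph{Step 1: a subtree inside $R$.} By (Z2) and the choice of $j_1$, some descendant $y$ at depth $j_1$ below $x$ has the following property: the complete subtree $T$ of height $m$ rooted at $y$ avoids $N(R)$. Since $R$ owns $y$ and $m\ge s$, Lemma~\ref{own}(c) shows that $R$ meets $T$. Hence $T\subseteq R$. All nodes of $T$ are sites owned by $R$. From now on, depths are measured from $y$.

\emph{Step 2: nearby sites with different owners.} Let $R^*\subseteq R$ be an inclusion-minimal region that owns at least $\beta+1$ nodes of $T$ of depth $j_0$. Put $Z=Z(R^*)$. One of these nodes is $Z$-good, so by (R3) a child $R_0$ of $R^*$ owns it. By minimality, $R_0$ owns at most $\beta$ nodes of $T$ of depth $j_0$. At least $2^{j_0}-\beta\ge\beta+1$ nodes of that depth are $Z$-good. So one of them is owned by a component of $G-Z$ other than $R_0$.

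Passing to descendants, $T$ has $Z$-good nodes of both kinds at each depth $j$ with $j_0\le j<j_0+2p$. For each such $j$, choose $Z$-good nodes $x_j,x_j'$ of depth $j$, as close as possible on their level path, such that $R_0$ owns $x_j$ and another component of $G-Z$ owns $x_j'$. All nodes between them are $Z$-bad, so their distance on the level path is at most $\beta+1$. By Lemma~\ref{own}(c), $x_j'$ has a descendant $u_j$ of depth $j+s$ that contains a vertex outside $R_0$.

\emph{Step 3: disjoint blocks.} Let $T'$ be the union of the tree paths from $y$ to the $2p$ nodes $x_j$. Every leaf of $T'$ is one of the $x_j$, and $T'$ has more leaves than nodes with two children. So at least $p$ of the nodes $x_j$ have a child $z_j$ in $T$ that is outside $T'$. These nodes $z_j$ are distinct, and all their proper ancestors in $T$ lie in $T'$. Hence none is an ancestor of another, and their blocks are pairwise disjoint. All of them are owned by $R_0$.

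\emph{Step 4: two new values on the boundary.} Lemma~\ref{chain} gives successive children $R_1,\dots,R_n$ such that $R_n$ owns some $z_j$. By Lemma~\ref{own}(c), $R_n$ meets a descendant $v$ of $z_j$ of depth $j+1+s\le m$.

Walk from $u_j$ up to $x_j'$, along the level path to $x_j$, and down to $v$. This walk uses at most $2s+\beta+3$ nodes, all in $T$. Their union is a connected set $W\subseteq R$ of at most $n$ vertices. It meets each of $R_0,\dots,R_n$ and is contained in none of them. So it meets each of the $n+1$ sets $N(R_0),\dots,N(R_n)$. Hence there are $i<i'$ and a vertex $w\in W\cap N(R_i)\cap N(R_{i'})$. By (R1), and since $w\in R$,
\[
\tau(R)\le\pi(w)<\tau(R_i)\le\tau(R_{i'-1}).
\]

Put $R'=R_{i'}$. The value $\pi(w)$ occurs on $N(R')$, and by (R2) so does the different value $\tau(R_{i'-1})$. By (R1), no other value occurs there. Both values are at least $\tau(R)$, whereas all values on $N(R)$ are less than $\tau(R)$. So $N(R')\cap N(R)=\varnothing$. Since $R'\subseteq R$, it follows that $N[R']\subseteq R$.

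Finally, $R'\supseteq R_n$ owns $z_j$, and hence owns its descendants of depth $m$. These lie at depth $L$ below $x$.
\end{proof}

\subsection*{The contradiction}

Say that a gadget is owned, good or bad according as the root of its upper tree is. The region $V(G)$ owns all $4\beta^2$ gadgets. Let $R^*$ be an inclusion-minimal region that owns more than $\beta^2$ gadgets, and put $Z=Z(R^*)$.

At most $\beta$ gadgets are $Z$-bad. Let $\mathcal Y$ be the union of the rows and columns of the array that contain no $Z$-bad gadget. Then $\mathcal Y$ is connected in the array and omits at most $\beta^2$ gadgets. So $R^*$ owns a member of $\mathcal Y$, and by (R3) so does some child $R_0$ of $R^*$. By minimality, $R_0$ does not own every member of $\mathcal Y$, since $|\mathcal Y|\ge3\beta^2$. Hence there are adjacent gadgets $f,f'\in\mathcal Y$ such that $R_0$ owns $f$ and a different component $D$ of $G-Z$ owns $f'$.

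Let $x$ be the level-$2$ node of the upper tree of $f$ whose block consists of the blocks of the terminals facing $f'$. Starting from $R_0$ and $x$, apply Lemma~\ref{retreat} $\ell$ times; this is possible because $k=2+\ell L$. We obtain regions $R_1,\dots,R_\ell$ with $N[R_i]\subseteq R_{i-1}$ for each $i$, such that $R_\ell$ owns a descendant of $x$ of level $k$. Then $N^\ell[R_\ell]\subseteq R_0$. Since $D$ is disjoint from $R_0$,
\begin{equation}\label{far}
\dist_G(R_\ell,D)>\ell.
\end{equation}

That descendant of $x$ has the same block as some terminal $a$ of $f$ facing $f'$. So $R_\ell$ owns $a$. The terminal $a'$ of $f'$ matched to $a$ is owned by $D$. By Lemma~\ref{own}(c), $R_\ell$ meets a node at depth $s$ in the lower tree rooted at $a$, and $D$ meets a node at depth $s$ in the lower tree rooted at $a'$. These two nodes are joined through the edge $aa'$ by a path with $2s+2$ nodes. Thus $\dist_G(R_\ell,D)<3(2s+2)=\ell$. This contradicts~\eqref{far} and proves Theorem~\ref{lower}.\qed

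\end{document}
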